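\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{On the pair correlation of real algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the real algebraic numbers of degree $n$ and height at most $Q$ at the scale $Q^{-n-1}$ of their mean spacing. We prove that, as $Q\to\infty$, their pair correlation is Poissonian if and only if $2\le n\le5$. For $n\ge6$ it diverges like a power of $Q$, because of clusters near rational points. For every $n\ge2$ and every length at most $1$, we also find the true order of the largest number of these numbers in an interval of that length.
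\end{abstract}

\section{Introduction and main results}

The Farey fractions of order $Q$ are uniformly distributed, but at the scale of their mean spacing they do not resemble random points. Two of them are never closer than $Q^{-2}$, and their pair correlation function, computed by Boca and Zaharescu \cite{BZ}, vanishes near the origin.

Brown and Mahler \cite{BM} proposed the real algebraic numbers of bounded degree and height as generalized Farey sequences, and Mahler asked how they are distributed. Koleda \cite{Ko} found their limiting density. Correlations between conjugate numbers in fixed regions were then described by G\"otze, Kaliada and Zaporozhets \cite{GKZ}.

Diophantine approximation needs information on much shorter intervals. Here the known results are mainly lower bounds. Beresnevich \cite{Be} proved that a positive proportion of these numbers is optimally separated, and Bernik and G\"otze \cite{BG} found many of them in short intervals. Beresnevich, Bernik and G\"otze \cite{BBG} bounded from below the number of close pairs, and so the number of pairs of polynomials with small resultant. We have found no earlier asymptotic formula for close pairs at the scale of the mean spacing in a degree $n\ge2$. We decide in which degrees the Poisson formula holds.

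The height $H(F)$ of a polynomial is the largest modulus of its coefficients. The height of an algebraic number is that of its minimal polynomial over $\Z$. Let $\A_n(Q)$ be the set of real algebraic numbers of degree $n\ge2$ and height at most $Q$, and let $\Phi_n(Q,I)=\#(\A_n(Q)\cap I)$. Constants in $\ll$, $\asymp$ and $O$ depend only on $n$ unless stated otherwise. Throughout,
\[
d=n+1,\qquad \delta=Q^{-d}.
\]
Koleda's theorem states that, uniformly over intervals $I$,
\begin{equation}\label{koleda}
\Phi_n(Q,I)=Q^{d}\int_I\psi_n(x)\,dx+O(Q^n\log Q).
\end{equation}
The density $\psi_n$ is continuous and positive, and is given by
\[
\psi_n(x)=\frac1{2\zeta(d)}\int_{\Delta_n(x)}\Big|\sum_{k=1}^nky_kx^{k-1}\Big|\,dy,\qquad
\Delta_n(x)=\Big\{y\in[-1,1]^n:\Big|\sum_{k=1}^ny_kx^k\Big|\le1\Big\}.
\]
Let $\Psi_n(x)=\int_{-\infty}^x\psi_n\big/\int_\R\psi_n$ be the distribution function.

\begin{definition}
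Put
\[
\Pi_n(Q,I,t)=\#\{(\alpha,\beta)\in\A_n(Q)^2:\ \alpha\in I,\ 0<|\alpha-\beta|\le t\delta\}.
\]
The sets $\A_n(Q)$ have \emph{Poissonian pair correlation} if for every $t>0$, with $N_Q=\#\A_n(Q)$,
\[
\lim_{Q\to\infty}\frac1{N_Q}\#\Big\{(\alpha,\beta)\in\A_n(Q)^2:\ 0<|\Psi_n(\alpha)-\Psi_n(\beta)|\le\frac t{N_Q}\Big\}=2t .
\]
\end{definition}

\begin{theorem}\label{main}
Let $I$ be a bounded interval of positive length and let $t>0$.
\begin{enumerate}
\item[(a)] If $2\le n\le5$, then
\[
\lim_{Q\to\infty}Q^{-n-1}\,\Pi_n(Q,I,t)=2t\int_I\psi_n(x)^2\,dx .
\]
\item[(b)] If $n\ge6$, then for large $Q$
\[
Q^{-n-1}\,\Pi_n(Q,I,t)\gg_{I,t}Q^{\frac{n^2-7n+8}{n(n-1)}} .
\]
\end{enumerate}
In particular, the real algebraic numbers of degree $n$ have Poissonian pair correlation if and only if $2\le n\le5$.
\end{theorem}

The divergence is caused by clusters, and the size of the largest cluster can be found at every scale.

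\begin{theorem}\label{max}
For $n\ge2$, $Q\ge Q_0(n)$ and $0<\ell\le1$,
\[
\max_{|I|=\ell}\Phi_n(Q,I)\asymp\max_{0\le r\le n}\big(\ell\,Q^{n+r+1}\big)^{(n-r)/n}.
\]
\end{theorem}

Thus an interval of length $\delta$ can hold $\asymp Q^{\lfloor n^2/4\rfloor/n}$ numbers. Near $\ell=Q^{-2n}$ the theorem recovers the sharpness of Liouville's inequality for equal degrees, due to Bugeaud and Mignotte \cite{BuM}; see also \cite{Bu}.

Most of the work goes into showing that clusters are rare in degrees up to five.

\begin{theorem}\label{tail}
Let $2\le n\le5$. There is $c>0$ such that, for all $Q,M\ge1$,
\[
\#\{\alpha\in\A_n(Q):\ \Phi_n(Q,[\alpha-\delta,\alpha+\delta])\ge M\}\ll Q^{n+1}M^{-1-c}.
\]
\end{theorem}

Theorem \ref{main}(a) follows from this bound and Shah's equidistribution theorem \cite{Sh}. The scheme of combining equidistribution with a bound for the escape of mass follows \cite{EMM,EMV,KiM}. Multiplication by $X$ and Hankel determinants are used as in Davenport and Schmidt \cite{DS}; compare the generalized resultants of Po\"els \cite{Po}. Lemmas \ref{res} and \ref{small} belong to the tradition of \cite{Sp,Ba,Br,KV}. In \S\ref{dual} we count linear forms by passing to an auxiliary lattice, as Beresnevich and Yang \cite{BY} do for rational points.

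\section{Auxiliary lemmas}

Let $\cP_k$ be the lattice of integer polynomials of degree at most $k$. A \emph{prime} polynomial is nonconstant, irreducible and primitive; we disregard its sign. We use freely Gelfond's inequality $H(FG)\asymp H(F)H(G)$ and its analogue for suprema over an interval.

For $x\in[-2,2]$ and $0<\theta_0\le\theta_1\le1$, define a Euclidean norm by
\[
\|F\|^2=\Big(\frac{F(x)}{\theta_0}\Big)^2+\Big(\frac{F'(x)}{\theta_1}\Big)^2+\sum_{i\ge2}\Big(\frac{F^{(i)}(x)}{i!}\Big)^2 .
\]
Then $H(F)\ll\|F\|$ and $\|XF\|\ll\|F\|$, and $\cP_k$ has covolume $(\theta_0\theta_1)^{-1}$ for $k\ge1$. We need two cases:
\[
\|\cdot\|_{x,\ell}\ \text{ for }(\theta_0,\theta_1)=(\ell,1),\qquad
\|\cdot\|'_{x,\rho}\ \text{ for }(\theta_0,\theta_1)=(\rho^2,\rho).
\]
Moving $x$ by $O(\ell)$, respectively $O(\rho)$, changes these norms by a bounded factor. For a subspace $V\subseteq\cP_k\otimes\Q$, let $D(V)$ be the covolume of $V\cap\cP_k$, with $D(0)=1$.

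We recall three standard facts on a lattice with successive minima $\lambda_i$ (see \cite{Ca}). The product of the $\lambda_i$ is comparable to the covolume. The number of points of norm at most $h$ is $\asymp\prod\max(1,h/\lambda_i)$. The minima of the dual lattice are comparable to the numbers $1/\lambda_i$.

\begin{lemma}\label{conc}
Let $P$ be prime of degree $k$, with $\|P\|\le h$. Let $N$ be the number of elements of $\cP_k$ of norm at most $h$, and let their span $V$ have codimension $r$. If $r<k$, then
\[
N\ll(\theta_0\theta_1h^{k+r+1})^{(k-r)/k}.
\]
Hence there are $\ll\max_{0\le r\le k}(\theta_0\theta_1h^{k+r+1})^{(k-r)/k}$ prime polynomials of degree $k$ and norm at most $h$.
\end{lemma}

\begin{proof}
The lattice $(V\cap\cP_k)/\Z P$, with the quotient norm, has covolume $D(V)/\|P\|$. Let $F_1,\dots,F_{k-r}$ represent its successive minima $\mu_1\le\dots\le\mu_{k-r}$, and let $\beta$ be a root of $P$.

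If $U$ is a nonzero proper subspace of $\Q(\beta)$, then $U+\beta U\ne U$. So the numbers $\beta^eF_i(\beta)$ with $0\le e\le r$ and $i\le l$ span a space of dimension at least $l+r$. We can therefore select from them a basis of $\Q(\beta)$, taking $r+1$ elements with $i=1$ and then one element with $i\le l$ for each $l=2,\dots,k-r$.

The corresponding polynomials $X^eF_i$, together with $P,XP,\dots,X^rP$, are $k+r+1$ independent elements of $\cP_{k+r}$. Their determinant is unchanged if we subtract real multiples of $X^eP$ from $X^eF_i$. Hadamard's inequality gives
\[
(\theta_0\theta_1)^{-1}\ll\|P\|^{r+1}\mu_1^r\prod_i\mu_i\ll\|P\|^{r+1}\big(D(V)/\|P\|\big)^{k/(k-r)} .
\]
Since $r+1\ge k/(k-r)$, we may replace $\|P\|$ by $h$. Now use $N\asymp h^{k+1-r}/D(V)$. If $r=k$, then $P$ is the only prime polynomial in $V$.
\end{proof}

\begin{lemma}\label{concave}
For a subspace $V\subseteq\cP_k\otimes\Q$, put $V^+=V+XV$ and $V^-=\{F\in V:XF\in V\}$. Then
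\[
\dim V^++\dim V^-=2\dim V,\qquad D(V^+)D(V^-)\ll D(V)^2 .
\]
\end{lemma}

\begin{proof}
The map $(F,G)\mapsto F+XG$ from $V\oplus V$ onto $V^+$ is bounded and preserves integrality. Its kernel is $\{(-XG,G):G\in V^-\}$, whose integer points have covolume $\asymp D(V^-)$.
\end{proof}

\begin{lemma}\label{res}
Regard $F,G\in\cP_k$, $k\ge2$, as binary forms of degree $k$. Then
\[
|\Res(F,G)|\ll\ell\,\big(\|F\|_{x,\ell}\|G\|_{x,\ell}\big)^k,\qquad
|\Res(F,G)|\ll\rho^4\big(\|F\|'_{x,\rho}\|G\|'_{x,\rho}\big)^k .
\]
\end{lemma}

\begin{proof}
Expand the resultant in the Taylor coefficients at $x$. Every monomial contains $F(x)$ or $G(x)$, which gives the first bound. Next multiply $F(x),G(x)$ by $z^2$ and $F'(x),G'(x)$ by $z$. For generic coefficients, each polynomial then has two roots $x+O(z)$ as $z\to0$, so the resultant is $O(z^4)$. Thus every monomial acquires a factor $z^4$ at least.
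\end{proof}

Let $R$ be prime of degree $k$, $2\le k\le5$, and of height $h$. For $x\in[-2,2]$, let $\xi_1\le\dots\le\xi_k$ be the numbers $\min(1,|x-\beta|)$, where $\beta$ runs over the complex roots of $R$. Put $\nu=\nu(R,x)=\xi_2\cdots\xi_k$ and $\theta=|R(x)|/h$. Then
\begin{equation}\label{roots}
\theta\asymp\xi_1\nu,\qquad|R'(x)|\ll h\nu,\qquad\nu\gg h^{1-k},\qquad\xi_1^3\ll h^{k-1}\theta^2 .
\end{equation}
The last two bounds follow from
$1\le|\operatorname{disc}R|\ll h^{2k-2}(\xi_2\xi_3^2\cdots\xi_k^{k-1})^2$.

Fix a small constant $c_0>0$. Call $R$ \emph{exceptional} if $|R(x)|\le c_0^2h^{1-k}$ and $|R'(x)|\le c_0h^{1-k/2}$ for some $x\in[-2,2]$.

\begin{lemma}\label{small}
Consider the prime polynomials $R$ of degree $k$ with $h\le H(R)<2h$.
\begin{enumerate}
\item[(i)] For $2\le k\le5$, the number of exceptional $R$ is $\ll h^{k/2}$.
\item[(ii)] For $2\le k\le5$, there are $\ll h^{k+1}\nu^{8/7}$ non-exceptional $R$ such that $|R(x)|\ll h^{-k}$ and $\nu(R,x)\asymp\nu$ for some $x\in[-2,2]$.
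\item[(iii)] For $1\le k\le4$, the set of $x\in[-2,2]$ such that $|R(x)|\le h\theta$ for some $R$ has measure $\ll h^{k+1}\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\rho=c_0h^{-k/2}$ and cover $[-2,2]$ by intervals of length $\rho$. By Lemma \ref{res}, each interval serves at most one $R$.

(ii) By \eqref{roots}, $\nu\gg h^{-k/2}$, since $R$ is not exceptional. Hence $\|R\|'_{x,\nu}\ll h$. Applying Lemma \ref{conc} at $O(1/\nu)$ points, we find that the number of $R$ is
\[
\ll h^{k+1}\nu^2\max_{0\le r\le k}(\nu^3h^{r+1})^{-r/k}.
\]
The maximum is $\ll\nu^{-6/7}$. It suffices to check this at $\nu=1$ and at $\nu=h^{-k/2}$. At the latter point it reads $r(3k/2-1-r)\le3k^2/7$, which holds for $k\le5$.

(iii) The case $k=1$ is clear. Otherwise we may assume $\theta\le h^{-k-1}$. The point $x$ lies within $O(\theta/\nu)$ of a root. By (i), (ii) and \eqref{roots}, the measure is
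\[
\ll h^{k/2}\theta h^{k-1}+\sum_{\nu\le1\text{ dyadic}}h^{k+1}\theta\nu^{1/7}\ll h^{k+1}\theta .\qedhere
\]
\end{proof}

The next lemma uses the following case of the theorem of Kleinbock and Margulis \cite[Theorem 5.2]{KM}. Let $g:\R\to\mathrm{GL}_m(\R)$ be polynomial of bounded degree. Suppose that $\sup_{|x|\le2}\operatorname{covol}(g(x)\Gamma)\gg1$ for all nonzero primitive sublattices $\Gamma\subseteq\Z^m$. Then the set of $x\in[-2,2]$ for which $g(x)\Z^m$ has a nonzero vector of length at most $\varepsilon$ has measure $\ll\varepsilon^{c}$. Here $c>0$ depends only on $m$ and the degree.

\begin{lemma}\label{wronsk}
There is $c_1>0$ with the following property. Let $Q^{-1}\le\varepsilon\le1$. The set of $x\in[-2,2]$ for which there are independent $F,G\in\cP_n$ with
\[
H(F),H(G)\ll Q,\qquad F(x),G(x)\ll Q^{-n},\qquad (FG'-F'G)(x)\ll\varepsilon Q^{1-n}
\]
has measure $\ll\varepsilon^{c_1}$.
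\end{lemma}

\begin{proof}
Identify $F\wedge G$ with $w(X,Y)=F(X)G(Y)-G(X)F(Y)$. So $\bigwedge^2\cP_n$ is the lattice of antisymmetric integer polynomials of degree at most $n$ in each variable, and has rank $m=dn/2$. Let $w_{il}(x)$, $i<l$, be the Taylor coefficients at $(x,x)$. For a real subspace $U$, let $k(U)$ be the rank of $(w_{01}(x),\dots,w_{0n}(x))$ on $U$ for generic $x$. This is the dimension of $\{w(x,Y):w\in U\}$. We claim that
\begin{equation}\label{semistable}
d\,k(U)\ge2\dim U,\quad\text{with strict inequality if }U\ne0\text{ and }w_{01}\equiv0\text{ on }U.
\end{equation}

We use induction on $n$, the cases $n\le0$ being empty. If $w_{01}\equiv0$ on $U$, divide by $(X-Y)^2$ and obtain $(d-2)k(U)\ge2\dim U$. In general we use submodularity, as in \cite{ABRS}. The function $d\,k(U)-2\dim U$ is submodular and invariant under $\mathrm{SL}_2(\R)$, so its largest minimizer $U_0$ is an invariant subspace. If $w_{01}\equiv0$ on $U_0$, we are done. Otherwise, since $\bigwedge^2\operatorname{Sym}^n$ is multiplicity free, $U_0$ contains its top component. This component is spanned by the polynomials $(X-Y)(aX+b)^{n-1}(aY+b)^{n-1}$. Then $k(U_0)=n$, and the minimum is again nonnegative. This proves \eqref{semistable}.

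Let $g(x)$ send $w$ to the vector with coordinates
\[
\varepsilon^{-1}Q^{d-2}w_{01}(x),\qquad Q^{d-2}w_{0l}(x)\quad(l\ge2),\qquad Q^{-2}w_{il}(x)\quad(i\ge1).
\]
Let $U\ne0$ have dimension $e$. For generic $x$, choose $e$ coordinates that are independent on $U$, including $k(U)$ of the $w_{0l}$, and including $w_{01}$ if possible. By \eqref{semistable}, the product of their weights is at least $1/\varepsilon$. So each $U$ has a Pl\"ucker coordinate of weight at least $1/\varepsilon$ that does not vanish identically in $x$.

By compactness of the real Grassmannians, $\sup_x\operatorname{covol}(g(x)\Gamma)\gg1/\varepsilon$ for all nonzero sublattices $\Gamma$. Our hypotheses say that $g(x)(F\wedge G)$ is bounded. Now apply the quoted theorem to $\varepsilon^{1/m}g$.
\end{proof}

\begin{lemma}\label{cluster}
Let $I$ be a bounded interval, let $Q$ be large and let $2\le i\le n$. Let $p/q\in I$ be reduced, with $p\equiv1$ and $q\equiv0\pmod4$, and with $0<q\le Q^{1/i}$. Put
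\[
\omega=q^{-n}Q^{-1},\qquad Z=(Q/q^i)^{n+1-i}.
\]
Then there are $\asymp(Q/q)^n$ pairwise non-conjugate elements of $\A_n(Q)$ within $O(\omega)$ of $p/q$ which split into $O((Q/q)^n/Z)$ groups of diameter $O(\omega^i)$. The constants may depend on $I$.
\end{lemma}

\begin{proof}
Let $L=qX-p$. The map $F\mapsto q^nF(p/q)$ sends $\cP_n$ onto $\Z$ with kernel $L\cP_{n-1}$. Its value at $X^n+2$ is $1$ modulo $4$. So the polynomials with
\[
q^nP(p/q)=1,\qquad P\equiv X^n+2\pmod 4
\]
form a coset $P_0+4L\cP_{n-1}$, and we may take $H(P_0)\ll q$. They are prime of degree $n$ by Eisenstein's criterion.

Take $P=P_0+4LS$, where $S$ has constant term in $[cQ/q,2cQ/q]$ and its other coefficients have modulus at most $c^2Q/q$. If $c$ is small, then $H(P)\le Q$, and $P'\asymp Q$ near $p/q$. So $P$ has a real root $\alpha_S=p/q+O(\omega)$.

Group the $S$ modulo $L^{i-1}\cP_{n-i}$. Each class that occurs has $\gg Z$ members of height $O(Q/q)$, so $O((Q/q)^n/Z)$ classes occur. Two polynomials $P$ in one group differ by a multiple of $L^i$ of height $O(Q)$. This difference is $O(Q\omega^i)$ at their roots $\alpha_S$, so these roots differ by $O(\omega^i)$.
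\end{proof}

\section{The proofs of the main theorems}

\subsection{Proof of Theorems \ref{max} and \ref{main}(b)}
For $I\subseteq[-2,2]$, the upper bound in Theorem \ref{max} is Lemma \ref{conc} for the norm $\|\cdot\|_{x,\ell}$, with $x\in I$ and $h\asymp Q$. Other intervals reduce to this case by $\alpha\mapsto1/\alpha$.

The lower bounds given by $r=0$ and $r=n$ follow from \eqref{koleda} and the pigeonhole principle. So suppose that the largest term has $0<r<n$ and exceeds both of these by a large constant factor. Put $i=r+1$. Comparison with $r=0$ gives $\ell<Q^{-i}$. Hence there is a multiple $q$ of $4$ with $q^{n}\asymp\ell^{-1/i}Q^{-1}$. In the notation of Lemma \ref{cluster}, $\omega^i\asymp\ell$ and $Z\asymp(\ell Q^{n+r+1})^{(n-r)/n}$. As $Z$ is large, $q^i\le Q$. Taking $p=1$, we obtain $\gg Z$ numbers in an interval of length $O(\ell)$, and so in one of length $\ell$. This proves Theorem \ref{max}.

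For Theorem \ref{main}(b), take $i=n-1$ and $q\asymp_{I,t}Q^{2/(n(n-1))}$, large enough for the groups to have diameter at most $t\delta$. Then $Z\asymp Q^{2-4/n}$. The middle third of $I$ contains $\gg q^2$ admissible fractions, and their $O(\omega)$-neighbourhoods are disjoint. By Cauchy's inequality,
\[
\Pi_n(Q,I,t)\gg q^2(Q/q)^nZ\asymp Q^{\,n+1+\frac{n^2-7n+8}{n(n-1)}}.\qquad\qed
\]

\subsection{Deduction of Theorem \ref{main}(a) from Theorem \ref{tail}}\label{deduce}
Consider the unimodular lattices
\[
\Gamma_Q(x)=\{(Q^nF(x),a_1/Q,\dots,a_n/Q):\ F=\textstyle\sum a_kX^k\in\cP_n\}.
\]
Apply Shah's theorem \cite[Theorem 1.2]{Sh} to the curve $(x,\dots,x^n)$. It says that, for $x$ uniform in any fixed bounded interval, $\Gamma_Q(x)$ becomes equidistributed in $\mathrm{SL}_d(\R)/\mathrm{SL}_d(\Z)$. Hence, for $x$ uniform in $I$, the pair $(x,\Gamma_Q(x))$ converges in law to $(x,\Gamma)$, where $\Gamma$ is an independent Haar-random lattice.

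Put $Y_Q(x)=\Phi_n(Q,[x,x+t\delta])$. A polynomial counted here gives a bounded vector $y\in\Gamma_Q(x)$. For bounded $y$ and $z$, with $\partial_x(y)=\sum_{k\ge1}ky_kx^{k-1}$, we have
\[
Q^nF(x+z\delta)=y_0+z\,\partial_x(y)+O(\delta),\qquad a_0/Q=-\sum_{k\ge1}y_kx^k+O(\delta).
\]
Among the polynomials of height at most $Q$, only $O(Q^n\log Q)$ are reducible over $\Q$ or of lower degree \cite[Lemma 2.2]{Ko}. Their roots affect a set of $x$ of measure $o(1)$.

It follows that $(x,Y_Q(x))$ converges in law to $(x,Y)$, where $2Y$ is the number of primitive vectors of $\Gamma$ in
\[
\Omega_x=\{y:\ (y_1,\dots,y_n)\in\Delta_n(x),\ 0\le-y_0/\partial_x(y)\le t\}.
\]
Indeed, almost surely no nonzero vector of $\Gamma$ lies on the boundary of $\Omega_x$ or on the hyperplane $\partial_x=0$.

The volume of $\Omega_x$ is $2\zeta(d)t\psi_n(x)$. For $d\ge3$, the formulas of Siegel and Rogers \cite{Ro} give the mean number of primitive vectors in a set of volume $v$ as $v/\zeta(d)$. They give the mean number of ordered pairs of non-proportional ones as $(v/\zeta(d))^2$. So, given $x$, the means of $Y$ and $Y(Y-1)$ are $t\psi_n(x)$ and $t^2\psi_n(x)^2$.

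By Theorem \ref{tail}, $\int_{\{Y_Q>M\}}Y_Q^2\,dx\ll_tM^{-c}$. Therefore
\begin{equation}\label{moments}
\int_IY_Q\,dx\to t\int_I\psi_n,\qquad\int_IY_Q(Y_Q-1)\,dx\to t^2\int_I\psi_n^2 .
\end{equation}
Applying this to slightly larger and slightly smaller intervals, we get
\[
\delta\sum_{\alpha\in I}\sum_{\beta\ne\alpha}\max\big(0,t-|\alpha-\beta|/\delta\big)\longrightarrow t^2\int_I\psi_n^2,
\]
where $\alpha$ and $\beta$ run over $\A_n(Q)$. The left side is convex in $t$, with right derivative $\delta\Pi_n(Q,I,t)$. So the derivatives converge, which proves (a).

For the last assertion of the theorem, divide $[-1,1]$ into short intervals, on which $\Psi_n'$ is nearly constant, and apply (a) to each. The rest of the line is handled by $x\mapsto1/x$, which preserves $\A_n(Q)$ and the measure $\psi_n(x)\,dx$. For $n\ge6$ the Poisson limit fails by (b), and for $n=1$ it fails by \cite{BZ}.\qed

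\subsection{Proof of Theorem \ref{tail}: preparations}
From now on $2\le n\le5$. For $\alpha\in\A_n(Q)\cap[-1,1]$, let $P$ be its minimal polynomial and write $\|\cdot\|_\alpha=\|\cdot\|_{\alpha,\delta}$. Choose $C_1$ so that the minimal polynomial of every $\beta\in\A_n(Q)$ with $|\beta-\alpha|\le2\delta$ has norm at most $C_1Q$. Let $N(\alpha)$ be the number of elements of $\cP_n$ of norm at most $C_1Q$. Let $V\ni P$ be their span, and put $j=\dim V$ and $r=d-j$.

For dyadic $M=Q^s$, let $\cA$ be the set of $\alpha$ with $M\le N(\alpha)<2M$. Put
\[
K=\sup_{1\le Q_1\le Q}Q_1^{-d}\,\#\{(\alpha,\beta)\in\A_n(Q_1)^2:|\alpha-\beta|\le Q_1^{-d}\}.
\]
Call a set \emph{negligible} if it has $\ll(1+K)^{1/2}Q^dM^{-1-c}$ elements, for some fixed $c>0$.

It suffices to show that $\cA$ is always negligible. Indeed, summing over $M$ and using $\alpha\mapsto1/\alpha$, we then get $K\ll(1+K)^{1/2}$. So $K\ll1$, and the theorem follows.

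We may assume that $Q$ and $M$ are large. If $j=1$, then $H(P)\ll Q/M$, and such $\alpha$ are negligible. So let $j\ge2$. Lemma \ref{conc} gives
\begin{equation}\label{smax}
M\ll Q^{r(n-r)/n}.
\end{equation}
In particular, sets with $\ll Q^{d-s-c}(\log Q)^{O(1)}$ elements are negligible.

Let $\lambda_1\le\dots\le\lambda_d$ be the minima of $\cP_n$ for $\|\cdot\|_\alpha$, attained at $F_1,\dots,F_d$. Then
\begin{equation}\label{minima}
D(V)\asymp\lambda_1\cdots\lambda_j\asymp Q^j/M,\qquad\lambda_{j+1}\cdots\lambda_d\asymp Q^rM .
\end{equation}

We shall choose a small constant $\kappa>0$, and then a much smaller $\eta>0$. For exponents, $A\lesssim B$ means $A\le B+O(\eta)+O(1/\log Q)$. Put
\[
\chi(z)=\max_{0\le i<n}\frac{i(z-1-i)}n .
\]
Thus $\chi(z)=0$ on $[0,2]$, $\chi(z)=(z-2)/n$ on $[2,4]$, and $\chi(z)=2(z-3)/n$ on $[4,d]$. Theorem \ref{max} and the definition of $\cA$ give the following bound, for $0\le\gamma\le d$:
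\begin{equation}\label{mass}
\text{an interval of length $Q^{-\gamma}$ contains $\ll Q^{d-\gamma+\min(s,\chi(\gamma))}$ points of $\cA$.}
\end{equation}

For a nonzero integer polynomial $F$, define $a(F)$ and $w(F)$ by
\[
Q^{a(F)}=H(F),\qquad Q^{-w(F)}=\max\big(|F(\alpha)|/H(F),\delta\big).
\]
Then $\|F\|_\alpha\asymp Q^{d+a(F)-w(F)}$. If $R_i$ are the prime factors of $F$, listed with multiplicity, then $\sum a(R_i)\lesssim a(F)$ and $w(F)\lesssim\sum w(R_i)$.

\begin{lemma}\label{regular}
Outside a negligible set of $\alpha\in\cA$, every prime $R$ of degree $k<n$ and height $O(Q)$ satisfies
\[
w(R)\lesssim2a(R)+s\quad(k=1),\qquad
w(R)\lesssim(k+1)a(R)+s+\min\big(s,\chi(w(R))\big)\quad(k\ge2).
\]
\end{lemma}

\begin{proof}
Fix dyadic sizes $h\asymp H(R)$ and $\theta\asymp Q^{-w(R)}$ for which the inequality fails by $\eta$. For $k\ge2$, the $\theta$-neighbourhood of $\alpha$ lies in a set of measure $O(h^{k+1}\theta)$ given by Lemma \ref{small}(iii). Now apply \eqref{mass}.

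For $R=qX-p$ we have $0<|q^nP(p/q)|\ll h^nQ\theta$. Each value of this integer is taken by $O((Q/h)^n)$ polynomials $P$. So there are $\ll Q^dh^2\theta\ll Q^{d-s-\eta}$ numbers $\alpha$.
\end{proof}

We discard this negligible set. The next two lemmas control short vectors.

\begin{lemma}\label{reducible}
Let $0\ne F\in\cP_m$ satisfy $\|F\|_\alpha\ll Q^b$, with $b\le1$. Suppose that the largest degree $k$ of a prime factor of $F$ is less than $n$. Then
\begin{align}
d&\lesssim(k+1)b+(m-k+\min(k,2))\,s,\tag{I}\\
z-\chi(z)&\lesssim(k+1)b+s,\qquad\text{where }z=d-(m-k)s.\tag{II}
\end{align}
\end{lemma}

\begin{proof}
Let $a_i,w_i$ refer to the prime factors, and let $a=\sum a_i\lesssim b$. Then $d\lesssim\sum w_i+b-a$. Lemma \ref{regular} gives (I) at once.

Let $G$ be the inverse function of $z\mapsto z-\chi(z)$. It is convex, has slope at least $1$, and satisfies $G(s)=s$. So $G_1(y)=G((k+1)y+s)-s$ is superadditive, and $G_1(y)\ge y$. By Lemma \ref{regular}, $w_i\lesssim s+G_1(a_i)$. There are at most $m-k+1$ factors. Hence $d\lesssim(m-k+1)s+G_1(b)$, which is (II).
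\end{proof}

\begin{lemma}\label{irreducible}
Let $n\ge3$, let $B_0=QM^{-2/d}$, and let $\kappa$ be small. The set of $\alpha\in\cA$ for which some prime $F$ of degree $n$ satisfies one of the following conditions is negligible:
\begin{enumerate}
\item[(i)] $\|F\|_\alpha\le B_0M^{-\kappa}$;
\item[(ii)] $\|F\|_\alpha,\|G\|_\alpha\le B_0M^{3\kappa}$ for some $G\in\cP_n$ not proportional to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the bound in question, and let $h\asymp H(F)\ll B$ be dyadic. Then $|F(\alpha)|\ll B\delta\ll h^{-n}$.

There are $O(B^{n/2})$ exceptional $F$. By \eqref{roots}, $\alpha$ lies within $O(Q^{-\gamma})$ of a root of $F$, where $Q^{-3\gamma}=B^{n-1}\delta^2$. Here $2\lesssim\gamma\le4$. By \eqref{mass}, these $F$ account for $\ll Q^{d+E+O(\kappa)}$ numbers $\alpha$, where
\[
E=-\tfrac12-\tfrac{35}{36}s\quad(n=3),\qquad E=-\tfrac14-\tfrac{11}{10}s\quad(n=4),\qquad E=-\tfrac1{30}-\tfrac{107}{90}s\quad(n=5).
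\]
In each case $E\le-s-\frac1{30}$, so these numbers are negligible.

Now let $F$ be non-exceptional, with $\nu(F,\alpha)\asymp\nu$. Then $\alpha$ lies within $O(Z\delta)$ of a root $\beta$ of $F$, where $Z=B/(h\nu)\gg1$. By Lemma \ref{small}(ii) and \eqref{mass}, the number of such $\alpha$ is
\[
\ll h^d\nu^{8/7}ZM=MBh^n\nu^{1/7}.
\]
The sum over dyadic $h$ and $\nu$ is $\ll MB^d$. This settles (i).

In case (ii), put $Z_0=M^{200\kappa}$. The terms with $Z\ge Z_0$ contribute $\ll MB^dZ_0^{-1/7}\ll Q^dM^{-1-\kappa}$. Suppose $Z<Z_0$. Then $\xi_1\ll Z_0\delta$ is much smaller than $\xi_2\ge\nu\gg1/Z_0$, so $\beta$ is real. Thus $\beta\in\A_n(Q_1)$ for some $Q_1\asymp B$ with $Q_1\le Q$.

Moreover $G(\beta)\ll BZ_0\delta\ll Q_1^{-n}M^{-2+O(\kappa)}$. Put $\varepsilon=M^{-1/3}$, so that $\varepsilon\ge1/Q_1$ by \eqref{smax}. Every $x$ within $Q_1^{-d}$ of $\beta$ then satisfies the conditions of Lemma \ref{wronsk}, with $Q_1$ in place of $Q$. For the Wronskian, note that its derivative $FG''-F''G$ is $O(Q_1^{1-n})$ there.

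So the numbers $\beta$ lie in $\ll\varepsilon^{c_1}Q_1^d$ intervals of length $Q_1^{-d}$. By Cauchy's inequality there are $\ll K^{1/2}\varepsilon^{c_1/2}Q_1^d$ of them. Each accounts for $O(Z_0M)$ numbers $\alpha$. The total is $\ll K^{1/2}Q^dM^{-1-c_1/6+O(\kappa)}$, which is negligible.
\end{proof}

We discard these numbers too. Put $s_0=0.86$ if $n=5$, and $s_0=0.8$ otherwise. We distinguish three cases. In the first two we show that no $\alpha$ is left.

\subsection{The case $j\le d/2$, $s\le s_0$}
Here $n\ge3$ and $j\le3$. By \eqref{minima}, either $\lambda_1\le B_0M^{-\kappa}$, or $j=d/2$ and $\lambda_j\le B_0M^{3\kappa}$. So $F_1$ is not prime of degree $n$. Apply Lemma \ref{reducible} to $F_1$, with $m=n$.

\emph{Let $n=3$.} Then $s\lesssim2/3$, and we take $b=1-s/2$. For $k=1$, (I) reads $4\lesssim2+2s$. For $k=2$, (II) reads $(10-2s)/3\lesssim3-s/2$. Both are false.

\emph{Let $n=4$.} Then $j=2$ and $s\lesssim3/4$, and we take $b=1-s/2$. For $k=1,2,3$, the right side of (I) is $2+3s$, $3+5s/2$, $4+s$. Each is $\lesssim4.9$, a contradiction.

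\emph{Let $n=5$.} Take $b=1-s/3$. For $k=1,2,3,4$, the right side of (I) is
\[
2+13s/3,\qquad3+4s,\qquad4+8s/3,\qquad5+4s/3 .
\]
This excludes $k=1$, and it excludes every $k$ if $s\le0.7$. So let $0.7<s\le0.86$. For $k=2$ and $k=3$, (II) reads $(26-12s)/5\lesssim3$ and $(24-6s)/5\lesssim4-s/3$. Both are false.

So $F_1$ has a prime quartic factor $R$. By (I) with $m=4$, $F_1$ is not itself quartic. Hence $F_1=RL$ with $L=qX-p$. Write $\lambda_i=Q^{b_i}$. From
\[
6-b_1+a(R)+a(L)\lesssim w(R)+w(L),\qquad w(R)\lesssim5a(R)+2s,\qquad a(R)+a(L)\lesssim b_1,
\]
we obtain
\begin{equation}\label{linear}
w(L)-5a(L)\gtrsim6-5b_1-2s\gtrsim1-s/3>0.7 .
\end{equation}
Since $P\in V$, some $F_i$ with $i\le j$ is not divisible by $L$. Then $q^{-5}\le|F_i(p/q)|\ll Q^{b_j-w(L)}$. Hence $6-2s\lesssim5b_1+b_j$.

For $j=2$ this is impossible, as $b_1\lesssim1-s/2$ and $b_2\lesssim1$. For $j=3$, by \eqref{minima} it says $2(b_1+b_2+b_3)\lesssim5b_1+b_3$. This forces $b_3\lesssim b_1\lesssim1-s/3$.

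As $\eta$ is much smaller than $\kappa$, Lemma \ref{irreducible}(ii) now shows that none of $F_1,F_2,F_3$ is prime of degree $5$. By the argument just given, each has a linear factor $L_i$ satisfying \eqref{linear}. Lemma \ref{regular} gives $a(L_i)<0.06$. Two distinct fractions of such small height cannot both lie within $O(Q^{-0.7})$ of $\alpha$. So the $L_i$ coincide, and divide $P\in V$. This is a contradiction.

\subsection{The case $s>s_0$}
By \eqref{smax}, $(n,r)$ is $(4,2)$, $(5,2)$ or $(5,3)$. Put $V_0=V$, $V_{e+1}=V_e^+$ and $V_{-1}=V^-$.

The space $V_e$ contains $P\cP_e$, and its image in $\Q(\alpha)$ grows with $e$ until it is the whole field. So $\dim V_e$ increases by at least $2$ at each step, until $V_e=\cP_{n+e}\otimes\Q$. Also $V_e^-\supseteq V_{e-1}$. By Lemma \ref{concave} the increments do not increase, and $V_e^-=V_{e-1}$ when two consecutive increments agree. For our three pairs, the first increment is $2$ or $3$.

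Suppose it is $2$. Then $V_r$ is the full space, so $D(V_r)=Q^d$, and $\dim V^-=j-2$. By Lemma \ref{concave}, the sequence $\log D(V_e)$, $-1\le e\le r$, is concave up to bounded errors. Hence
\begin{equation}\label{minus}
D(V^-)\ll Q^{\,j-1-s(r+1)/r}.
\end{equation}

\emph{Let $n=4$.} If the first increment is $3$, then $V_1$ is full and $V^-=0$. Lemma \ref{concave} gives $Q^5\ll Q^{6-2s}$, which is false. Otherwise \eqref{minus} gives a nonzero $F\in\cP_3$ of norm $\ll Q^{2-3s/2}$. For $k=1,2,3$, the right side of (I) is $4$, $6-3s/2$, $8-4s$. Each is at most $4.8$, a contradiction.

\emph{Let $n=5$, $r=3$, and let the first increment be $3$.} Then $V_2$ is full. It has a basis formed by $F_i$ and $XF_i$ for $i\le3$, and two of the $X^2F_i$. So $Q^6\ll(\lambda_1\lambda_2\lambda_3)^3/\lambda_1$, that is, $\lambda_1\ll Q^{3-3s}$. By Lemma \ref{irreducible}(i), $F_1$ is not prime of degree $5$. For $k=1,2,3,4$, the right side of (I) is $6-s$, $9-4s$, $12-8s$, $15-12s$. Each is at most $5.6$, a contradiction.

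\emph{The remaining cases with $n=5$.} Here $V^-$ contains a nonzero $F\in\cP_4$ of norm $\ll Q^b$, where:
\begin{itemize}
\item $b=2-4s/3$ if $r=3$, by \eqref{minus};
\item $b=2-2s$ if $r=2$ and the first increment is $3$, by Lemma \ref{concave};
\item $b=(6-3s)/4$ if $r=2$ and the first increment is $2$, by \eqref{minus}.
\end{itemize}
We have $0.86<s\lesssim1.2$, and the last value of $b$ is the largest. With that value and $m=4$, Lemma \ref{reducible} reads
\begin{align*}
k=4:&\quad 6\lesssim7.5-1.75s, &&\text{by (I)};\\
k=3:&\quad 4.8-0.6s\lesssim6-2s, &&\text{by (II)};\\
k=2:&\quad 6-2s-\chi(6-2s)\lesssim4.5-1.25s, &&\text{by (II)}.
\end{align*}
The first two are false because $0.86>6/7$. The third is false because $\chi(6-2s)\le0.512$. For $k=1$, (I) reads $6\lesssim2b+4s$. This is false for the first two values of $b$, and for the third value if $s\le1.1$.

It remains to treat $s>1.1$ with $\dim V^-=2$ and $D(V^-)\ll Q^{1.35}$. By Lemma \ref{res}, the two minimal vectors of $V^-$ have resultant $\ll Q^{-0.6}$. So they have a common factor as binary quartic forms. Hence $P\notin(V^-)^+\subseteq V$, and $\dim(V^-)^+\le3$. By Lemma \ref{concave}, $V^-\cap\cP_4=R\,\cP_1$ for some $R\in\cP_3$.

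The basis $R$, $(X-\alpha)R$ of the real span shows that $D(V^-)\gg H(R)\|R\|_\alpha$. So $w(R)-2a(R)\gtrsim4.65$ and $a(R)\lesssim0.675$. But Lemma \ref{regular}, applied to the factors of $R$, gives
\[
w(R)-2a(R)\lesssim\max\big(2a(R)+2s,\ a(R)+3s\big)\lesssim4.275 .
\]
This is a contradiction.

\subsection{The case $j>d/2$, $s\le s_0$}\label{dual}
Put $u=s/\lfloor n/2\rfloor$ and $T=Q^{1+u}$. For $n=2,3,4,5$ respectively, $u\lesssim1/2$, $2/3$, $0.4$, $0.43$.

Since $r\le\lfloor n/2\rfloor$, \eqref{minima} gives $\lambda_d\gg T$. So there is a nonzero linear form $f_\alpha:\cP_n\to\Z$ with $|f_\alpha(F)|\ll\|F\|_\alpha/T$ for all real $F$. As $M$ is large, $f_\alpha(P)=0$.

We have $f_\alpha((X-\alpha)^i)\ll1/T$ for $i\ge1$. Hence $f_\alpha(1)\ne0$. Choose a dyadic $\rho=Q^{-v}\gg\delta^{1/2}$ with $|f_\alpha(1)|\asymp1/(T\rho^2)$. Then $v\lesssim d/2$ and
\begin{equation}\label{form}
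\alpha=f_\alpha(X)/f_\alpha(1)+O(\rho^2),\qquad|f_\alpha(F)|\ll\|F\|'_{\alpha,\rho}/T .
\end{equation}

\subsubsection*{Hankel determinants}
Let $f$ be any nonzero integer form with $|f(F)|\ll\|F\|'_{\alpha,\rho}/g$. Say that $f$ has \emph{rank one} if it vanishes on $L\cP_{n-1}$ for some primitive $L\in\cP_1$. For $n\ge4$, say that $f$ has \emph{rank two} if it does not have rank one but vanishes on $R\cP_{n-2}$ for some primitive $R\in\cP_2$.

Put $f_i=f((X-\alpha)^i)$. Then $f_0\ll\rho^{-2}/g$, $f_1\ll\rho^{-1}/g$, and $f_i\ll1/g$ for $i\ge2$. The integer Hankel matrices $(f(X^{i+l}))$ differ from $(f_{i+l})$ by bounded unitriangular transformations. So their minors of order $e$ are $\ll\rho^{-2}g^{-e}$. We draw three conclusions.
\begin{enumerate}
\item[(H1)] If $f$ does not have rank one, then $g\ll\rho^{-1}$. If $n\ge4$ and $f$ has neither rank one nor rank two, then $g\ll\rho^{-2/3}$.
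\item[(H2)] If $f$ has rank one and $g$ is large, then $L=qX-p$ with $q\asymp H(L)$, and
\[
q^n\max(\rho,|\alpha-p/q|)^2\ll1/g.
\]
\item[(H3)] If $f$ has rank two and $\theta=|R(\alpha)|/H(R)$, then
\[
H(R)^{(n-2)/2}\max(\rho,\theta)\ll1/g.
\]
\end{enumerate}
For (H1), the Hankel matrix with two rows, respectively three rows, has a nonzero maximal minor.

For (H2), $f$ is an integer multiple of evaluation of binary forms at $(p,q)$. Test it on $1$, $(X-\alpha)^2$ and $(X-\alpha)^n$.

For (H3), the forms $f(F)$ and $f(XF)$ on $\cP_{n-1}$ are independent and vanish on $R\cP_{n-3}$. This is a primitive sublattice of corank $2$, with covolume $\asymp H(R)^{n-2}$ in the standard norm. So some minor of order $2$ is $\gg H(R)^{n-2}$. On the other hand, the relations $f((X-\alpha)R)=f(R)=0$ give $f_1\ll\theta^{-1}/g$ and $f_0\ll\theta^{-2}/g$. So all these minors are $\ll g^{-2}\max(\rho,\theta)^{-2}$.

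The form $f_\alpha$ does not have rank one, because $f_\alpha(P)=0$. It follows that
\begin{equation}\label{vlow}
v\gtrsim1+u\quad(n\le3),\qquad v\gtrsim\tfrac32(1+u)\quad(n\ge4).
\end{equation}
The first bound is (H1). If the second failed, $f_\alpha$ would have rank two, and (H3) would give $a(R)\lesssim v-1-u$. From $f_\alpha(R)=0$ we would get $w(R)\gtrsim2v$, while Lemma \ref{regular} gives $w(R)\lesssim3a(R)+4u$. Thus $v\gtrsim3-u$, which exceeds $\frac32(1+u)$.

\subsubsection*{Counting the forms}
Fix $\rho$, and divide $[-1,1]$ into intervals $J$ of length $\asymp\rho$. Keep those that contain one of our numbers $\alpha$ with this value of $\rho$, and fix one such $\alpha$ in each. Let $Q^{b_1}\le\dots\le Q^{b_d}$ be the minima of $\cP_n$ for $\|\cdot\|'_{\alpha,\rho}$, attained at $G_1,\dots,G_d$. Then $\sum b_i=3v$. Write $b=b_1$ and $y=b_d$. We have $b\gtrsim0$, and $y\gtrsim1+u$ by \eqref{form}.

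The number of forms $f_{\alpha'}$ with $\alpha'\in J$ and this value of $\rho$ is
\[
\ll\max_{1\le e\le d}Q^{b_{d-e+1}+\dots+b_d}\,T^{-e}.
\]
By \eqref{form} and \eqref{mass}, each form accounts for $\ll MQ^d\rho^2$ points of $\cA$. The terms with $e=d$, summed over $J$ and $\rho$, give
\[
\ll MQ^d\sum_\rho\rho^{-2}T^{-d}\ll Q^dM^{1-d/\lfloor n/2\rfloor}.
\]
This is negligible.

Now let $e\le n$. Define $w_J(F)$ as $w(F)$ was defined, with $\sup_J|F|$ in place of $|F(\alpha)|$. Thus $w_J(F)\le w(F)$, and again $w_J(F)\lesssim\sum w_J(R_i)$ over the prime factors.

To each $J$ attach $G_1$ and a form $f$ with $g\asymp Q^y$. If $f$ has rank one or two, attach also its polynomial $L$ or $R$. Sort the intervals into $(\log Q)^{O(1)}$ classes according to the rank of $f$, the dyadic sizes of the $Q^{b_i}$, and the degrees and dyadic sizes of $Q^a$ and $Q^{w_J}$ for all prime factors of the attached polynomials.

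Suppose a class has total length $Q^{-\tau}$, so that $\tau\gtrsim0$. It contributes $\ll Q^{d+s+E}$, where
\begin{equation}\label{E}
E=2v-\tau-(b_1+\dots+b_{d-e})-e(1+u)\le-\tau-v+e(y-1-u).
\end{equation}
So it remains to prove that $E\le-2s-c$ for $1\le e\le n$.

For an attached prime factor $R$ of degree $k<n$, put $\mu(R)=w_J(R)-(k+1)a(R)$. Lemmas \ref{small}(iii) and \ref{regular} give
\begin{equation}\label{mu}
\mu(R)\lesssim\tau,\qquad\text{and}\qquad\mu(R)\lesssim\min(k,2)\,s\quad\text{if }H(R)\ll Q .
\end{equation}

Note that $\sup_J|G_1|\ll Q^{b-2v}$. Suppose that $G_1$ is not prime of degree $n$, and that $2v-b\ge1$, so that $G_1$ is nonconstant. Let $k$ be the largest degree of its prime factors $R_i$. Then $2v-b\lesssim kb+\sum\mu(R_i)$. Apply the first bound in \eqref{mu} to one factor of degree $k$, and both bounds to the others. This gives
\begin{equation}\label{factor}
2v\lesssim(k+1)b+\tau+(n-k)\min(\tau,s_0),\qquad\text{provided that }b\le1\text{ or }\tau\le s_0 .
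\end{equation}

\subsubsection*{The largest values of $e$, for $n\ge3$}
We claim that
\begin{equation}\label{star}
\tau+2b\ge2v-n+1.01 .
\end{equation}
Suppose not. Then $\tau+2b\lesssim2.01$, so $b\lesssim1.005$. Also $v-b\gtrsim(n-1.01)/2$.

If $G_1$ is not prime of degree $n$, then \eqref{factor} applies. It gives
\[
n-1.01\lesssim(k-1)b+(n-k)s_0\lesssim1.005(n-2)+0.86,
\]
which is false.

If $G_1$ is prime of degree $n$, put $a=a(G_1)\lesssim b$ and $\rho_1=Q^{b-a-v}$. Then $G_1(\alpha)\ll Q^a\rho_1^2$ and $G_1'(\alpha)\ll Q^a\rho_1$. Since $v-b+a-na/2>0.4$, the polynomial $G_1$ is exceptional. By Lemma \ref{small}(i) and the last bound in \eqref{roots},
\[
-\tau\lesssim\frac{na}2+\frac{(n-1)a+2(b-a-2v)}3\lesssim\frac{5n-2}6\,b-\frac{4v}3 .
\]
Using $v\lesssim d/2$ and $b\lesssim1.005$, we get $\tau+2b-(2v-n+1)\gtrsim(6-n)/6-0.01>0.1$. This proves \eqref{star}.

If $n$ is odd and $e=n-1$, then $eu=2s$, and \eqref{star} gives $E\lesssim-2s-0.01$. If $e=n$, then $eu\ge2s$ and
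\[
\tau+b-(2v-n)\gtrsim\max(1.01-b,\ b-1)\ge0.005 .
\]
So $E\lesssim-2s-0.005$. We are left with $n=2$, with $e=1$ for $n=3$, and with $e\le3$ for $n=4,5$.

By (H1), either $y\lesssim v$ or the attached form $f$ has rank one. In the latter case (H2) gives
\begin{equation}\label{rankone}
na(L)+y\lesssim2w_J(L),\qquad w_J(L)\lesssim v,\qquad H(L)\ll Q .
\end{equation}

\subsubsection*{Degree $2$}
In the rank one case, $\tau\gtrsim\mu(L)\gtrsim y-v$. So $\tau\gtrsim y-v$ in both cases. For $e=1$ this gives $E\lesssim-1-u\lesssim-2s-\frac12$.

There are two independent forms with $g\asymp Q^{b_2}$. If both have rank one, their sum does not, since evaluations at three distinct points are independent. So $b_2\lesssim v$ by (H1). For $e=2$ this gives $E\lesssim v-2-2u\lesssim-2s-\frac12$.

\subsubsection*{Degree $3$, $e=1$}
If $y\lesssim v$, then $E\lesssim-1-u\lesssim-2s-\frac13$. Otherwise \eqref{rankone} and \eqref{mu} give $y\lesssim a(L)+2s$ and $y\lesssim2v-3a(L)$. So $y\lesssim(3s+v)/2$. By \eqref{vlow}, $E\lesssim-\frac32\lesssim-2s-\frac16$.

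\subsubsection*{Degrees $4$ and $5$, $e\le3$}
Now $s=2u$, and the right side of \eqref{E} increases with $e$. If $y\lesssim2v/3$ and $e\le2$, then
\[
E\lesssim v/3-2-2u\lesssim-4u-0.14 .
\]

Suppose next that $y\lesssim2v/3$ fails. Then $f$ has rank one or two by (H1). In rank two, (H3) gives
\[
\tfrac{n-2}2\,a(R)+y\lesssim\min(v,w_J(R)),
\]
and in particular $H(R)\ll Q$. If $R$ is a prime quadratic, \eqref{mu} gives $w_J(R)\lesssim3a(R)+\mu$ with $\mu=\min(\tau,4u)$. Otherwise it gives $w_J(R)\lesssim2a(R)+2\mu$ with $\mu=\min(\tau,2u)$. Eliminating $a(R)$, and then using \eqref{E} and \eqref{vlow}, we obtain the following upper bounds.
\[
\begin{array}{c|c|c|l}
 &R&\text{bound for }y&\text{bound for }E\\\hline
n=4,\ e\le2&\text{prime quadratic}&(\mu+2v)/3&v/3-2-2u\lesssim-4u-0.3\\
n=4,\ e\le2&\text{other}&\mu+v/2&\mu-2-2u\lesssim-4u-0.4\\
n=5,\ e\le3&\text{prime quadratic}&(\mu+v)/2&(\mu+v)/2-3-3u\lesssim-4u-0.2\\
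n=5,\ e\le3&\text{other}&3\mu/2+v/4&7\mu/2-v/4-3-3u\lesssim-4u-0.09
\end{array}
\]
In rank one, \eqref{rankone} gives $y\lesssim2\mu$ with $\mu=\min(\tau,2u)\lesssim v/2$. So the second and fourth rows apply to this case too.

Finally let $e=3$, with either $n=4$, or $n=5$ and $y\lesssim2v/3$. Put $\sigma=b_1+\dots+b_{n-2}\ge(n-2)b$. Suppose that $E>-4u-0.01$. Then
\begin{equation}\label{last}
2v\ge\tau+\sigma+2.59\quad(n=4),\qquad2v\ge\tau+\sigma+2.56\quad(n=5).
\end{equation}
If $G_1$ were prime of degree $n$, then $\Res(G_1,G_2)\ne0$. Lemma \ref{res} would give $b_1+b_2\gtrsim4v/n$, and so $\sigma\gtrsim2v-4v/n$. This contradicts \eqref{last}, because $4v/n\lesssim2.5$. So $G_1$ is not prime of degree $n$.

For $n=4$, \eqref{last} gives $\tau+2b\lesssim2.41$, so \eqref{factor} applies. It yields
\[
2.59\lesssim(k-1)b+(4-k)\min(\tau,0.8).
\]
The right side is $\lesssim2.41$ for $k=1,2,3$, a contradiction.

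For $n=5$, we have $\sigma\ge3v-3y\gtrsim v$. So \eqref{last} gives $\tau\lesssim0.44$ and $\tau+3b\lesssim3.44$. Now \eqref{factor} yields
\[
2.56\lesssim(k-2)b+(5-k)\tau .
\]
The right side is $\lesssim2.44$ for $k=1,2,3,4$, again a contradiction.

Thus $\cA$ is negligible. This completes the proof of Theorem \ref{tail}, and with it that of Theorem \ref{main}.\qed

\section{Final remarks}

\paragraph{\bf Remark 1}
Let $2\le n\le5$. By \eqref{moments}, the number of algebraic numbers in a window of length $t\delta$ has the Poisson variance:
\[
\int_I\big(\Phi_n(Q,[x,x+t\delta])-t\psi_n(x)\big)^2dx\longrightarrow t\int_I\psi_n .
\]
Covering a longer window by such windows and letting $t\to\infty$, we obtain
\[
\int_I\Big(\frac{\Phi_n(Q,[x,x+\ell])}{\ell\,Q^{n+1}}-\psi_n(x)\Big)^2dx\longrightarrow0
\qquad\text{whenever }\ell\to0\text{ and }\ell Q^{n+1}\to\infty .
\]
So Koleda's density is correct in mean square at every scale above the mean spacing. For $n\ge6$, Theorem \ref{main}(b) shows that this fails for $\ell=Q^{-n-1+\varepsilon}$ with small $\varepsilon>0$.

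\medskip
\paragraph{\bf Remark 2}
By \cite[Theorem 2]{BBG}, there are $\gg Q^{n+1}$ pairs of integer polynomials of degree $n$ and height at most $Q$ with $0<|\Res|\ll Q^{n-1}$. The authors expected their bounds to be best possible, up to an arbitrarily small change in the exponent. By Lemma \ref{res}, the pairs constructed for Theorem \ref{main}(b) have resultants in this range. So for $n\ge6$ the true exponent is larger.

\medskip
\paragraph{\bf Remark 3}
We do not claim that the exponent in Theorem \ref{main}(b) is sharp. For large $n$, Lemma \ref{cluster} with $i$ near $n/2$ gives the larger exponent $n/4+O(1)$. The true order of $\Pi_n$ for $n\ge6$, and the correlations of higher order for $n\le5$, are not determined here.

\begin{thebibliography}{99}
\bibitem{ABRS} M. Aka, E. Breuillard, L. Rosenzweig and N. de Saxc\'e, \emph{Diophantine approximation on matrices and Lie groups}, Geom. Funct. Anal. 28 (2018).
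\bibitem{Ba} R. C. Baker, \emph{Sprind\v zuk's theorem and Hausdorff dimension}, Mathematika 23 (1976).
\bibitem{Be} V. Beresnevich, \emph{On approximation of real numbers by real algebraic numbers}, Acta Arith. 90 (1999).
\bibitem{BBG} V. Beresnevich, V. Bernik and F. G\"otze, \emph{Integral polynomials with small discriminants and resultants}, Adv. Math. 298 (2016); arXiv:1501.05767.
\bibitem{BY} V. Beresnevich and L. Yang, \emph{Khintchine's theorem and Diophantine approximation on manifolds}, Acta Math. 231 (2023).
\bibitem{Br} V. I. Bernik, \emph{Application of the Hausdorff dimension in the theory of Diophantine approximations}, Acta Arith. 42 (1983).
\bibitem{BG} V. I. Bernik and F. G\"otze, \emph{Distribution of real algebraic numbers of arbitrary degree in short intervals}, Izv. Math. 79 (2015).
\bibitem{BZ} F. P. Boca and A. Zaharescu, \emph{The correlations of Farey fractions}, J. London Math. Soc. 72 (2005).
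\bibitem{BM} H. Brown and K. Mahler, \emph{A generalization of Farey sequences: some exploration via the computer}, J. Number Theory 3 (1971).
\bibitem{Bu} Y. Bugeaud, \emph{On the distance between two algebraic numbers}, arXiv:2612.21842.
\bibitem{BuM} Y. Bugeaud and M. Mignotte, \emph{On the distance between roots of integer polynomials}, Proc. Edinburgh Math. Soc. 47 (2004).
\bibitem{Ca} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.
\bibitem{DS} H. Davenport and W. M. Schmidt, \emph{Approximation to real numbers by algebraic integers}, Acta Arith. 15 (1969).
\bibitem{EMV} D. El-Baz, J. Marklof and I. Vinogradov, \emph{The two-point correlation function of the fractional parts of $\sqrt n$ is Poisson}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Quadratic forms of signature $(2,2)$ and eigenvalue spacings on rectangular $2$-tori}, Ann. of Math. 161 (2005).
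\bibitem{GKZ} F. G\"otze, D. Kaliada and D. Zaporozhets, \emph{Correlations between real conjugate algebraic numbers}, arXiv:1510.00536.
\bibitem{KiM} W. Kim and J. Marklof, \emph{Poissonian pair correlation for directions in multi-dimensional affine lattices, and escape of mass estimates for embedded horospheres}, arXiv:2302.13308.
\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).
\bibitem{Ko} D. Koleda, \emph{On the density function of the distribution of real algebraic numbers}, J. Th\'eor. Nombres Bordeaux 29 (2017); arXiv:1405.1627.
\bibitem{KV} A. Kudin and D. Vasilyev, \emph{Counting real algebraic numbers with bounded derivative of minimal polynomial}, arXiv:1811.10664.
\bibitem{Po} A. Po\"els, \emph{On approximation to a real number by algebraic numbers of bounded degree}, Ann. of Math. 201 (2025).
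\bibitem{Ro} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).
\bibitem{Sh} N. A. Shah, \emph{Equidistribution of expanding translates of curves and Dirichlet's theorem on Diophantine approximation}, Invent. Math. 177 (2009); arXiv:0802.3278.
\bibitem{Sp} V. G. Sprind\v zuk, \emph{Mahler's Problem in Metric Number Theory}, Amer. Math. Soc., 1969.
\end{thebibliography}
\end{document}
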